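\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,proof}

\newcommand{\Par}{\mathbin{\bindnasrepma}}
\newcommand{\Tensor}{\otimes}
\newcommand{\LL}{\mathbf{L}^{*}}
\newcommand{\Lb}{\mathbf{Lb}^{*}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\lb}{{[}}
\newcommand{\rb}{{]}}
\newcommand{\blb}{\bar{[}}
\newcommand{\brb}{\bar{]}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\prd}{\mathrm{prod}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Polynomial-Time Algorithm for the Lambek Calculus\\ with Brackets of Bounded Order, via Timed Proof Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lambek calculus with brackets extends the logic of categorial grammar with a means of marking syntactic domains. Kanovich, Kuznetsov, Morrill, and Scedrov (2017) proved that derivability in $\Lb$, its version with empty antecedents, is decidable in polynomial time when the order and the bracket nesting depth are bounded. We give a short, self-contained proof of their theorem with the same bound. The acyclicity condition on proof nets is replaced by numerical time stamps on connectives. Correctness then becomes a local condition, and a single recurrence over intervals handles connectives and brackets together.
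\end{abstract}

\section{Introduction}\label{S:intro}

The calculus of Lambek~\cite{Lambek} describes concatenation and its two divisions, and categorial grammars use it to parse sentences by deduction. Morrill~\cite{Morrill} and Moortgat~\cite{Moortgat} added brackets, controlled by two modalities, in order to describe phrases from which nothing can be extracted. We study the version $\Lb$, in which antecedents may be empty.

\emph{Formulae} are built from variables by the binary connectives $\BS$, $\SL$, $\cdot$ and the modalities $\Diamond$, $\Box$ (written $\langle\rangle$ and $[]^{-1}$ in~\cite{KKMS}). A \emph{meta-formula} is a finite, possibly empty, sequence whose members are formulae or bracketed meta-formulae $[\Pi]$. We write $\Delta(\Pi)$ to single out a block $\Pi$ of consecutive members, at any depth. A \emph{sequent} $\Gamma\to C$ consists of a meta-formula and a formula. The axioms are $p\to p$ for variables $p$, and there are ten rules:
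\[
\infer[(\BS\to)]{\Delta(\Pi,A\BS B)\to C}{\Pi\to A & \Delta(B)\to C}
\qquad
\infer[(\SL\to)]{\Delta(B\SL A,\Pi)\to C}{\Pi\to A & \Delta(B)\to C}
\qquad
\infer[(\to\cdot)]{\Gamma,\Delta\to A\cdot B}{\Gamma\to A & \Delta\to B}
\]
\[
\infer[(\to\BS)]{\Pi\to A\BS B}{A,\Pi\to B}
\qquad
\infer[(\to\SL)]{\Pi\to B\SL A}{\Pi,A\to B}
\qquad
\infer[(\cdot\to)]{\Delta(A\cdot B)\to C}{\Delta(A,B)\to C}
\]
\[
\infer[(\Diamond\to)]{\Delta(\Diamond A)\to C}{\Delta([A])\to C}
\quad
\infer[(\to\Box)]{\Pi\to\Box A}{[\Pi]\to A}
\quad
\infer[(\to\Diamond)]{[\Pi]\to\Diamond A}{\Pi\to A}
\quad
\infer[(\Box\to)]{\Delta([\Box A])\to C}{\Delta(A)\to C}
\]

Derivability is NP-complete already in the bracket-free fragment $\LL$ (Pentus~\cite{Pentus2006}). For sequents of bounded order, Fowler~\cite{Fowler} gave a polynomial algorithm in the product-free case, and Pentus~\cite{Pentus2010} gave one for all of $\LL$. Versmissen~\cite{Versmissen} proposed to treat brackets as fresh variables. Fadda and Morrill~\cite{FaddaMorrill} showed that this translation is not faithful, and repaired it by a condition on proof nets: matching brackets must be linked to matching brackets.

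Kanovich, Kuznetsov, Morrill, and Scedrov~\cite{KKMS} extended Pentus' algorithm to $\Lb$. Theirs is the only earlier proof of this result known to us. It starts from proof nets with an acyclicity condition, and shows by a topological argument that adjacent tensors may be identified. It then builds a context-free grammar of all proof nets, whose non-terminals record reachability relations. Finally, it intersects the grammar with a finite automaton that checks the brackets, and tests the result for emptiness.

In this paper a proof net carries a certificate of its correctness: a \emph{time} for each cluster of adjacent tensors. This shortens the argument in three places.
\begin{itemize}
\item Times can be rescaled independently in the two premises of a rule. So a whole cluster can be given one time, and the topological argument is not needed.
\item Two partial nets can be glued whenever their certificates agree at the boundary. There are no paths, cycles, or transitive closures to analyse.
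\item The partner of a pair of brackets is just one more entry of the certificate. This removes the grammar, the automaton, and their intersection.
\end{itemize}

The proof relies on no outside theorem, but it reuses several ideas. The translation into cyclic words, regions with one par, the count in Lemma~\ref{L:basic}(b), clusters, and tabularisation over intervals come from Pentus~\cite{Pentus1998,Pentus2010}. Bracket literals and sisterhood come from~\cite{Versmissen,FaddaMorrill}. We take all of these, and the bound in Section~\ref{S:params}, from the presentation in~\cite{KKMS}. Our times amount to a topological sorting of Pentus' graph, and treating a cluster as one step is a form of Andreoli's focusing~\cite{Andreoli}. Partners hold the information that the automaton of~\cite{KKMS} keeps on its stack; compare also the indexed brackets used by Kanazawa~\cite{Kanazawa}. Storing an ordering of the boundary is a familiar device in dynamic programming (see, e.g.,~\cite{Pichler}). Our contribution is the timed criterion with its direct proof, and the recurrence that it makes possible.

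Section~\ref{S:main} states the theorem. Section~\ref{S:nets} proves the criterion, Section~\ref{S:params} bounds the part of a certificate visible from one position, and Section~\ref{S:algo} gives the algorithm. Section~\ref{S:future} concludes.

\section{The Main Result}\label{S:main}

We use the three parameters of~\cite{KKMS}. The \emph{size} of a sequent is the number of occurrences of variables, connectives, and brackets in it.\footnote{The recursive definition of size in~\cite{KKMS} omits the variables. This makes no difference. A derivation with $k$ two-premise rules has $k+1$ axioms, so a derivable sequent with $k$ binary connectives has at most $2k+2$ occurrences of variables. Other inputs can be rejected at once.} Its \emph{bracket nesting depth} is the largest number of bracket pairs and modalities nested inside one another.

\begin{definition}
Put $\prd(A)=1$ if the main connective of $A$ is $\cdot$ or $\Diamond$, and $\prd(A)=0$ otherwise. The \emph{order} is given by
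\begin{gather*}
\ord(p)=0,\qquad \ord(A\cdot B)=\max\{\ord(A),\ord(B)\},\qquad \ord(\Diamond A)=\ord(A),\\
\ord(A\BS B)=\ord(B\SL A)=\max\{\ord(A)+1,\ \ord(B)+\prd(B)\},\\
\ord(\Box A)=\max\{\ord(A)+\prd(A),\ 1\},\\
\ord(\Gamma\to C)=\max\{\ord(\Gamma)+1,\ \ord(C)+\prd(C)\},
\end{gather*}
where $\ord(\Gamma)$ is the largest order of a formula in $\Gamma$, or $0$ if there is none.
\end{definition}

\begin{theorem}[\cite{KKMS}]\label{T:main}
Derivability in $\Lb$ of a sequent of size $N$, order $R$, and bracket nesting depth $b$ can be decided in time $\poly(N,2^R,N^b)$.
\end{theorem}

\section{Timed Proof Nets}\label{S:nets}

The \emph{plain} literals are the variables $p$ and the brackets $\lb$, $\rb$. Their \emph{duals} are the \emph{barred} literals $\bar p$, $\blb$, $\brb$. An \emph{expression} is a binary tree, with the root at the top, that has literals at the leaves and $\Tensor$ or $\Par$ at the inner nodes. Both operations associate to the right.

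\begin{definition}
Each formula $A$ is translated into two expressions, $A^-$ and $A^+$:
\begin{align*}
p^-&=p, & p^+&=\bar p,\\
(A\cdot B)^-&=A^-\Par B^-, & (A\cdot B)^+&=B^+\Tensor A^+,\\
(A\BS B)^-&=A^+\Tensor B^-, & (A\BS B)^+&=B^+\Par A^-,\\
(B\SL A)^-&=B^-\Tensor A^+, & (B\SL A)^+&=A^-\Par B^+,\\
(\Diamond A)^-&=\lb\Par A^-\Par\rb, & (\Diamond A)^+&=\brb\Tensor A^+\Tensor\blb,\\
(\Box A)^-&=\blb\Tensor A^-\Tensor\brb, & (\Box A)^+&=\rb\Par A^+\Par\lb.
\end{align*}
A \emph{ring} is a non-empty cyclic list of expressions, its \emph{items}, with a comma after each item. The ring of $\Gamma\to C$ is obtained by reading $\Gamma$ from left to right, taking $A^-$ for each formula $A$ and a separate item for each bracket, and then appending $C^+$.
\end{definition}

In the ring of a sequent, the brackets of $\Gamma$ are called \emph{structural}. Two brackets that come from one modality or from one $[\Pi]$ are \emph{sisters} and form a \emph{pair}, which is either plain or barred. Sisters lie in the same item unless they are structural.

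Write a ring around a circle in infix notation, without parentheses. Literals then alternate with \emph{signs}. The signs $\Tensor$ are called \emph{tensors}; the signs $\Par$ and the commas are both called \emph{pars}. A \emph{linking} joins each literal occurrence to a dual one, its \emph{mate}, by pairwise non-crossing chords, the \emph{links}. These cut the disc into \emph{regions}, and each sign lies in exactly one region.

\begin{definition}
A \emph{cluster} is a maximal connected set of tensors in the tree of an item. A \emph{timing} gives each cluster a positive real \emph{time}, so that a cluster lying below another one is strictly later. The time of a sign is that of the nearest cluster at or above it, or $0$ if there is none. In particular, commas have time $0$.
\end{definition}

\begin{definition}
A region is \emph{correct} if it contains exactly one par, and all its tensors are strictly later than this par. A \emph{(timed) net} is a linking together with a timing for which all regions are correct. A net on the ring of a sequent \emph{respects sisterhood} if the mates of sisters are sisters.
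\end{definition}

For example, the ring of $q\SL(p\BS q),\ p\BS q\to q$ is
\[
q\Tensor_1(\bar q\Par p)\ ,\ \ \bar p\Tensor_2 q\ ,\ \ \bar q\ ,
\]
where the subscripts only name the tensors. Link the literals in nested fashion, the first to the last. One region contains $\Par$ and $\Tensor_2$, and each of the other three contains one comma and no other par. So we have a net exactly when $\Tensor_1$ is earlier than $\Tensor_2$. Correspondingly, proof search must apply $(\SL\to)$ before $(\BS\to)$.

We need two lemmas about nets.

\begin{lemma}\label{L:basic}
Suppose that a ring carries a net.
\begin{enumerate}
\item[(a)] If two linked literals are both items, then there are no other items.
\item[(b)] If each item is a plain bracket or has the form $A^-$ or $A^+$, then exactly one item has the form $A^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On either side of the link, the signs next to its two ends are commas in the same region. Hence they are the same comma.

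(b) Let the \emph{weight} of an expression be its number of plain literals minus its number of signs $\Par$. A plain bracket has weight $1$. By induction on $A$, the weight of $A^-$ is $1$ and that of $A^+$ is $0$. Suppose there are $m$ items, $L$ plain literals, and $P$ signs $\Par$. The $L$ links make $L+1$ regions with one par each, so $L+1=P+m$. Thus the total weight $L-P$ equals $m-1$.
\end{proof}

\begin{lemma}\label{L:split}
Let $W=(\Phi,X\Tensor Y,\Psi)$, $W_1=(\Phi,X)$, and $W_2=(Y,\Psi)$ be rings, where the lists $\Phi$ and $\Psi$ may be empty. Let $\kappa$ be the last comma of $W$, the one that closes the cycle.
\begin{enumerate}
\item[(a)] Given nets on $W_1$ and $W_2$, the union of their linkings is the linking of a net on $W$.
\item[(b)] Suppose that in a net on $W$ the displayed tensor shares its region with $\kappa$. Then the linking is the union of the linkings of nets on $W_1$ and $W_2$. Every other tensor that shared its region with a comma still does so in these nets.
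\end{enumerate}
\end{lemma}

\begin{proof}
Cut the disc of $W$ along the chord from the displayed tensor to $\kappa$, and shrink this chord to a comma in each half. This gives $W_1$ and $W_2$. In both (a) and (b) no link crosses the cut. So the regions stay the same, except that the region of $\kappa$ is divided in two, each half receiving one of the new commas. Hence every region of $W$ has exactly one par if and only if the same holds in $W_1$ and $W_2$. The last claim of (b) also follows. It remains to choose the times.

For (b), let each tensor keep its time. No par becomes later, so all regions are correct.

For (a), multiply all times in $W_1$ by a positive constant, chosen as follows. If the root of $X$ is a tensor, make its time $1$. Otherwise, make all tensors of $W_1$ later than $1$. Do the same for $W_2$ and $Y$, and give the displayed tensor time $1$. This is a timing of $W$, and the region of $\kappa$ is correct. In passing to $W$, the only signs that change their time are the signs $\Par$ of time $0$ in $X$ or $Y$, which get time $1$. Such a sign occurs in $X$ only if the root of $X$ is not a tensor, and then it is still earlier than all tensors of $W_1$. The same holds for $Y$. So the other regions remain correct.
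\end{proof}

\begin{theorem}\label{T:nets}
A sequent is derivable in $\Lb$ if and only if its ring carries a net that respects sisterhood.
\end{theorem}

\begin{proof}
In terms of rings, the ten rules have three shapes.
\begin{enumerate}
\item[(i)] In $(\cdot\to)$, $(\to\BS)$, $(\to\SL)$, $(\Diamond\to)$, and $(\to\Box)$, the conclusion is obtained from the premise by turning one or two commas into $\Par$.
\item[(ii)] In $(\to\cdot)$, $(\BS\to)$, and $(\SL\to)$, the premises are $(\Phi,X)$ and $(Y,\Psi)$, and the conclusion is $(\Phi,X\Tensor Y,\Psi)$.
\item[(iii)] In $(\to\Diamond)$ and $(\Box\to)$, the premise is $(X,\Theta)$ and the conclusion is $(x,\ \bar x\Tensor X\Tensor\bar y,\ y,\ \Theta)$, where $x,y$ is a structural pair.
\end{enumerate}
A step of shape (i) changes neither the regions nor the times, so its premise and its conclusion have the same nets.

For the \textbf{``only if'' part}, use induction on the derivation. The ring $(p,\bar p)$ of an axiom has a net with one link. Shape (i) has just been treated, and shape (ii) is Lemma~\ref{L:split}(a). For shape (iii), apply Lemma~\ref{L:split}(a) twice, with the one-link nets on $(\bar y,y)$ and $(x,\bar x)$. Each step preserves sisterhood.

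For the \textbf{``if'' part}, take a net for $\Gamma\to C$ that respects sisterhood, and use induction on the number of signs $\Tensor$ and $\Par$.

\emph{Case 1: all items are literals.} Then $C$ is a variable, and by Lemma~\ref{L:basic}(a) the sequent is an axiom.

\emph{Case 2: some item has root $\Par$.} Then the sequent is the conclusion of a rule of shape (i), and the induction hypothesis applies to the premise.

In the remaining cases, choose among the items with root $\Tensor$ an item $E$ whose root has the least time, say $t$. Every $\Par$ lies below the root of one of these items, so it has time at least $t$. Therefore \emph{each tensor in the top cluster of $E$ shares its region with a comma}, and Lemma~\ref{L:split}(b) applies to the root of $E$.

\emph{Case 3: $E=X\Tensor Y$ comes from a binary connective.} Write the ring as $(\Phi,E,\Psi)$ and split the net into nets on $(\Phi,X)$ and $(Y,\Psi)$. A barred pair lies within $X$, $Y$, or another item, so the split does not separate it. Since no link crosses the split, sisterhood shows that no plain pair is separated either.

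If $E=(A\cdot B)^+$, then $\Gamma$ is read as $\Psi$ followed by $\Phi$. Both parts are well bracketed, so the two rings are those of the premises of $(\to\cdot)$. If $E=(A\BS B)^-$, then $X=A^+$, and by Lemma~\ref{L:basic}(b) the list $\Phi$ does not contain $C^+$. So $\Phi$ comes from a well-bracketed part $\Pi$ of $\Gamma$ immediately to the left of $A\BS B$, and the two rings are those of the premises of $(\BS\to)$. The case $E=(B\SL A)^-$ is symmetric. Both new nets respect sisterhood, so the premises are derivable by induction.

\emph{Case 4: $E=\bar x\Tensor X\Tensor\bar y$ comes from a modality.} Split at both displayed tensors in turn. This writes the ring as $(\Phi,E,\Psi,\Theta)$ and gives nets on $(\Phi,\bar x)$, $(\bar y,\Psi)$, and $(X,\Theta)$. The mates $x$ and $y$ of $\bar x$ and $\bar y$ are sisters. They lie in different items, one in $\Phi$ and one in $\Psi$, so they are structural and are items themselves. By Lemma~\ref{L:basic}(a), $\Phi=x$ and $\Psi=y$. Thus the sequent is $\Delta([\Box A])\to C$ if $E=(\Box A)^-$, and $[\Pi]\to\Diamond A$ if $E=(\Diamond A)^+$. In either case $(X,\Theta)$ is the ring of the premise of a rule of shape (iii), and the induction hypothesis applies.
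\end{proof}

\section{Complexity Parameters for Proof Nets}\label{S:params}

From now on, fix a sequent $\Gamma\to C$ with parameters $N$, $R$, and $b$.

\begin{lemma}\label{L:order}
Every branch of an item in the ring of $\Gamma\to C$ meets at most $R$ clusters.
\end{lemma}

\begin{proof}
Let $d(X)$ be the largest number of clusters on a branch of $X$. Put $d'(X)=d(X)-1$ if the root of $X$ is a tensor, and $d'(X)=d(X)$ otherwise. Then
\[
d(X\Par Y)=\max\{d(X),d(Y)\},\qquad d(X\Tensor Y)=1+\max\{d'(X),d'(Y)\}.
\]
We prove by induction on $A$ that
\[
(1)\quad d(A^-)\le\ord(A),\qquad\qquad (2)\quad d'(A^+)\le\ord(A).
\]
The root of $A^+$ is a tensor exactly when $\prd(A)=1$. The root of $A^-$ is a tensor unless $\prd(A)=1$ or $A$ is a variable. Hence (1) and (2) imply
\[
(3)\quad d(A^+)\le\ord(A)+\prd(A),\qquad (4)\quad 1+d'(A^-)\le\max\{\ord(A)+\prd(A),1\}.
\]
Variables are trivial. For $A\cdot B$ and $\Diamond A$, claims (1) and (2) are inherited from the arguments. For $A\BS B$ and $B\SL A$, claim (1) follows from (2) for $A$ and (4) for $B$, and claim (2) from (1) for $A$ and (3) for $B$. For $\Box A$, claims (1) and (2) follow from (4) and (3), respectively. Now apply (1) to the formulae of $\Gamma$ and (3) to $C$.
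\end{proof}

Open the ring at the comma after $C^+$, keeping a copy of this comma at each end. We get a word
\[
c_0\,\ell_1\,c_1\,\ell_2\,\cdots\,\ell_n\,c_n,\qquad n\le 2N,
\]
with literals $\ell_i$ and signs $c_i$. Links become non-crossing arcs above the word, and the region of the chosen comma becomes the unbounded, or \emph{outer}, region.

\begin{definition}
The \emph{unknowns} are the clusters and the plain pairs. The \emph{scope} of a cluster is the set of indices of the signs at or below its top tensor. The scope of a plain pair is the set of indices of the signs between its two brackets. We write $V_i$ for the set of unknowns whose scope contains $i$.
\end{definition}

Every scope is a non-empty interval, and $V_0=V_n=\varnothing$. The clusters in $V_i$ are those at or above $c_i$. Hence \emph{$V_i$ consists of a chain of at most $R$ clusters and at most $b$ plain pairs}, by Lemma~\ref{L:order} and the definition of $b$.

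\section{The Algorithm}\label{S:algo}

\begin{definition}
A \emph{valuation} of a set of unknowns gives each cluster in the set a positive real time, with a cluster below another one strictly later. It also gives each plain pair in the set a barred pair, called its \emph{partner}. Two literals \emph{match} if they are dual and, in the case of brackets, the barred one belongs to the partner of the pair of the plain one.
\end{definition}

A linking respects sisterhood exactly when partners can be chosen so that all linked literals match. The time of $c_i$ depends only on the values on $V_i$. Whether $\ell_i$ and $\ell_j$ match depends only on the values on $V_{i-1}\cup V_i\cup V_{j-1}\cup V_j$, because a plain bracket is adjacent to a sign in the scope of its pair.

\begin{definition}
Let $0\le i\le k\le n$, $e\in\{0,1,2\}$, and $u\ge0$, and let $f$ be a valuation of $V_i\cup V_k$. The statement $T(i,k,e,u,f)$ says that there are a valuation of $V_i\cup V_{i+1}\cup\dots\cup V_k$ extending $f$ and a linking of the subword $c_i\,\ell_{i+1}\cdots\ell_k\,c_k$ such that
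\begin{itemize}
\item linked literals match, and all bounded regions are correct;
\item the outer region contains exactly $e$ pars, all of time $u$, and its tensors are later than $u$.
\end{itemize}
If $f$ has a larger domain, we mean its restriction to $V_i\cup V_k$.
\end{definition}

Recall that $c_0$ and $c_n$ are two copies of one comma. By Theorem~\ref{T:nets}, \emph{the sequent is derivable if and only if $T(0,n,2,0,\varnothing)$ holds.} The case $i=k$ is immediate: $T(i,i,e,u,f)$ holds if and only if either $c_i$ is a par of time $u$ and $e=1$, or $c_i$ is a tensor later than $u$ and $e=0$. All other cases are covered by one recurrence.

\begin{lemma}\label{L:rec}
For $i<k$, the statement $T(i,k,e,u,f)$ holds if and only if there are an index $h$ with $i+2\le h\le k$, a decomposition $e=e_1+e_2$, a real $v\ge0$, and a valuation $g$ of
\[
V_i\cup V_{i+1}\cup V_{h-1}\cup V_h\cup V_k
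\]
extending $f$, such that $\ell_{i+1}$ and $\ell_h$ match under $g$, and
\[
T(i,i,e_1,u,g),\qquad T(i+1,h-1,1,v,g),\qquad T(h,k,e_2,u,g).
\]
\end{lemma}

\begin{proof}
For the \textbf{``only if'' part}, let $\ell_h$ be the mate of $\ell_{i+1}$, and let $v$ be the time of the par in the region just under their link. Restrict the given valuation and linking.

For the \textbf{``if'' part}, take valuations and linkings that witness the three statements. The intervals $[i,i]$, $[i+1,h-1]$, and $[h,k]$ partition $[i,k]$. If a scope meets two of them, then, being an interval, it contains an endpoint of each of the two. So both valuations give that unknown the same value as $g$ does. Thus the three valuations have a common extension, which also extends $g$. It is a valuation, because two clusters in its domain, one below the other, both belong to $V_j$ for any $j\in[i,k]$ in the scope of the lower one.

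Now take the union of the linkings and link $\ell_{i+1}$ to $\ell_h$. The outer region of the second subword becomes a bounded region, with exactly one par, of time $v$, and tensors later than $v$. So it is correct. The new outer region contains $c_i$ and the outer signs of the third subword, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The definition of $T$ uses times only through comparisons with each other and with $0$. So the truth of $T(i,k,e,u,f)$ is unchanged when an increasing bijection of $[0,\infty)$ is applied to $u$ and to the times in $f$. Define the \emph{normal form} of a tuple $(i,k,e,u,f)$ by replacing its distinct positive times, including $u$ if it is positive, by $1,2,\dots$ in increasing order.

The algorithm tabulates the normal forms of all true tuples, in order of increasing $k-i$. Put $M=5R+2$. For $k=i$, it tests directly all tuples with times in $\{0,\dots,M\}$. For $k>i$, it runs through all choices of $h,e_1,e_2,u,v,g$ in Lemma~\ref{L:rec} with times in $\{0,\dots,M\}$. If the two literals match and the normal forms of the three smaller tuples are in the table, it enters the normal form of $(i,k,e_1+e_2,u,g)$, with $g$ restricted to $V_i\cup V_k$. Finally, it accepts if the table contains $(0,n,2,0,\varnothing)$.

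By Lemma~\ref{L:rec}, only true tuples are entered. None is missed: an instance of the recurrence involves at most $M$ positive times, so an increasing bijection turns it into an instance that the algorithm examines.

It remains to count these instances. There are $O(N^3)$ choices of $i,h,k,e_1,e_2$, and $(M+1)^2$ choices of $u,v$. The clusters in each $V_j$ form a chain with strictly increasing times, so their times are determined by a subset of $\{1,\dots,M\}$. Thus the times in $g$ can be enumerated by running through $2^{5M}$ quintuples of subsets and discarding the inconsistent ones. For the partners in $g$ there are at most $N^{5b}$ choices. Altogether there are $2^{O(R)}N^{5b+3}$ instances, and the same bound covers the case $k=i$. If the table is kept in a balanced search tree, each instance takes time polynomial in $N$. The total time is $\poly(N,2^R,N^b)$.
\end{proof}

\section{Conclusions and Future Work}\label{S:future}

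Theorem~\ref{T:main} follows from one correctness criterion and one recurrence. Each exponential factor has a single source: $2^{O(R)}$ counts the interleavings of five chains of times, and $N^{O(b)}$ counts the choices of partners. For $b=0$ there are no partners, and the argument gives a short proof of Pentus' theorem on derivability in $\LL$~\cite{Pentus2010}.

Two questions are not addressed here. One is whether the partners can be encoded economically enough to give time $\poly(N,2^R)$ for every bracket depth. The other is how to adapt the recurrence to parsing, where each word has several types and the bracketing is not given.

\end{document}
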